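\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\bf Well-Posedness of the Inflow--Outflow Problem for the Compressible Euler Equations with a Characteristic Boundary of Variable Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional nonisentropic Euler equations in a smooth bounded domain that the gas both enters and leaves. The normal velocity is subsonic and changes sign along a curve which is not known in advance. An acoustic impedance condition is imposed on the whole boundary, and the tangential vorticity and the normal derivative of the entropy are prescribed wherever the gas enters. We prove local existence and uniqueness of classical solutions under a sign condition of Rayleigh--Taylor type on the tangency curve. The solutions lie in an anisotropic Sobolev space, and they can leave $H^{5/2}$ instantly even for smooth compatible data. To our knowledge, this is the first nonlinear well-posedness theorem for the compressible Euler equations in which inflow meets outflow on a smooth boundary.
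\end{abstract}

\section{Introduction}

Our subject is the flow of an inviscid gas through a bounded domain $\Omega\subset\mathbb R^3$ with smooth boundary $\Gamma$. The pressure $p$, velocity $u$, and entropy $S$ satisfy
\begin{equation}\label{euler}
Dp+\rho c^2\dv u=0,\qquad Du+\rho^{-1}\nabla p=0,\qquad DS=0,
\end{equation}
where $D:=\p_t+u\cdot\nabla$, the density $\rho=\rho(p,S)>0$ is smooth, and $c^{-2}:=\p\rho/\p p>0$. We write $U:=(p,u,S)$ and prescribe
\begin{equation}\label{ic}
U|_{t=0}=U_0 .
\end{equation}

Let $n$ be the exterior unit normal and $m:=u\cdot n$. The \emph{inflow region} and the \emph{tangency curve} are
\[
\Gamma^-(t):=\{x\in\Gamma: m(t,x)<0\},\qquad E(t):=\{x\in\Gamma: m(t,x)=0\}.
\]
The characteristic speeds normal to $\Gamma$ are $m-c,\,m,\,m,\,m,\,m+c$. If $|m|<c$, four boundary conditions are needed on $\Gamma^-(t)$ and one elsewhere. The boundary is characteristic only along $E(t)$, so its multiplicity is not constant. This happens already for a uniform stream crossing a ball. We impose
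\begin{subequations}\label{bc}
\begin{alignat}{2}
&p-\zeta\, u\cdot n=g&\qquad&\text{on }\Gamma,\label{bca}\\
&\curl u\times n=h,\qquad \p_nS=k&&\text{on }\Gamma^-(t),\label{bcb}
\end{alignat}
\end{subequations}
where $\zeta>0$, $g$, $k$, and the tangent field $h$ are given functions of $(t,x)$. When $\zeta$ is the acoustic impedance $\rho c$ of a reference flow, \eqref{bca} prescribes the incoming acoustic characteristic variable. The set on which \eqref{bcb} is imposed depends on the solution.

We shall solve \eqref{euler}--\eqref{bc} for a short time, assuming that initially
\begin{alignat}{2}
&-\min\{\zeta/\rho,\ \rho c^2/\zeta\}<m<c&\qquad&\text{on }\Gamma,\label{sub}\\
&\rho\,\mathrm{II}(u,u)-\p_np>0,\qquad \nabla_\tau m\ne0&&\text{on }E(t).\label{sign}
\end{alignat}
Here $\nabla_\tau$ is the tangential gradient and $\mathrm{II}(u,u):=u\cdot(u\cdot\nabla)n$. For $\zeta=\rho c$, condition \eqref{sub} reads $|m|<c$. The inequality in \eqref{sign} is equivalent to $Dm>0$, which means that particle paths touch $\Gamma$ from outside. On a flat part of $\Gamma$ it has the form $\p_np<0$ of the Rayleigh--Taylor sign condition.

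Open boundaries occur in every limited-area computation; see {\sc Oliger--Sundstr\"om} \cite{OS}, and \cite{DX,N} for recent energy-stable formulations. The general theory of quasilinear hyperbolic problems covers boundaries that are noncharacteristic \cite{BS} or characteristic of constant multiplicity \cite{Gues,S96}, such as an impermeable wall \cite{Sch}. For variable multiplicity, linear symmetric systems were studied by {\sc Rauch} \cite{R94}, {\sc Nishitani--Takayama} \cite{NT}, and {\sc Secchi} \cite{S98}. The closest nonlinear result known to us is that of {\sc Gazzola--Secchi} \cite{GS}, who treated a partly characteristic and partly noncharacteristic boundary for the Euler equations in a rectangular cylinder by a reflection technique. See also \cite{S98b} for compressible inflow--outflow problems.

Prescribing the vorticity of the entering fluid goes back to {\sc Charney--Fj\o rtoft--von Neumann} \cite{CFN} and {\sc Yudovich} \cite{Y} for incompressible flows. The difficulty caused by tangency points was stressed by {\sc Bennett--Kloeden} \cite{BK}. For three-dimensional incompressible flows we refer to \cite{AKM} and to {\sc Gie--Kelliher--Mazzucato} \cite{GKM}. The latter authors keep inflow and outflow on different boundary components, and they point out the difficulty of both a change of sign and a dynamically determined inflow region. Analytic solutions are constructed in \cite{KOS}.

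The proof has three ingredients. The first is an $H^1$ estimate for the pressure and velocity in terms of the vorticity, which uses only \eqref{bca} and is uniform across $E(t)$. The second is an estimate for transport equations in a space where a normal derivative counts as two tangential ones. This way of counting, together with the recovery of normal derivatives from the equations, is known from characteristic problems of constant multiplicity; see {\sc Chen} \cite{Chen}, {\sc Secchi} \cite{S96}, and {\sc Trakhinin--Wang} \cite{TW}. The sign condition enters through a weight modeled on the kinetic distance of {\sc Guo et al.} \cite{GKTT}, but the space itself does not depend on the position of $E(t)$. The third ingredient is a retarded scheme in the manner of Tonelli, in which the vorticity and entropy enter through a slightly larger domain. This makes all approximate solutions smooth on $\overline\Omega$.

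We do not treat Dirichlet data for the entropy or the tangential velocity. With Dirichlet data for $S$ there is in general no classical solution; see Theorem \ref{thm:2}.

Section \ref{sec:2} contains the main theorems, and Section \ref{sec:3} the linear estimates. Existence is proved in Section \ref{sec:4} and uniqueness in Section \ref{sec:5}. Section \ref{sec:6} gives the counterexamples.

\section{Function Spaces and Main Theorems}\label{sec:2}

Put $\Omega_T:=(0,T)\times\Omega$ and $\Sigma_T:=(0,T)\times\Gamma$, and let $\Sigma_T^-$ be the part of $\Sigma_T$ where $m<0$. We write $\p:=(\p_t,\nabla)$, $\|\cdot\|_j:=\|\cdot\|_{L^j(\Omega)}$, and $\|\cdot\|_\Gamma:=\|\cdot\|_{L^2(\Gamma)}$. A smooth function is \emph{flat} if it vanishes to infinite order at $t=0$. Flat functions are extended by zero to $t<0$.

Fix a small $z_0>0$. Let $z$ be a smooth function which equals the signed distance to $\Gamma$, positive inside, within distance $4z_0$ of $\Gamma$, and which exceeds $4z_0$ in the rest of $\Omega$. Set
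\[
n:=-\nabla z,\qquad \p_n:=n\cdot\nabla,\qquad m:=u\cdot n,\qquad D_\tau:=D-m\p_n ,
\]
so that $Dz=-m$. Near $\Gamma$, the subscript $\tau$ denotes components and operators along the level surfaces of $z$.

The letter $Z$ stands for the following finite family of vector fields:
\begin{itemize}
\item the field $\p_t$;
\item fields spanning the tangent planes of $\Gamma$, extended so as to commute with $\p_n$ for $|z|\le3z_0$ and cut off beyond;
\item the fields $\chi(z)\p_{x_i}$, where $\chi=0$ for $z\le z_0$ and $\chi=1$ for $z\ge2z_0$.
\end{itemize}
Then $D_\tau$ is a combination of the $Z$, and every derivative is a combination of $\p_n$ and the $Z$. Let $X_T$ be the space of functions on $\Omega_T$ with finite norm
\[
\tn f_T:=\operatorname*{ess\,sup}_{0<t<T}\Big\{\|f\|_\infty+\|(Zf,\sqrt z\,\p_nf)\|_6
+\|(Z^2f,\sqrt z\,\p_nZf,\,z\p_n^2f,\,\p_nf)\|_2\Big\}.
\]
We omit the subscript $T$ when it is clear.

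Given $U_0\in C^\infty(\overline\Omega)$, extend it smoothly, and let $U^a$ be the smooth solution of the Cauchy problem for \eqref{euler} in a neighborhood of $\{0\}\times\overline\Omega$; see \cite{Kato}. Its time derivatives on $\{0\}\times\overline\Omega$ depend only on $U_0$.

\begin{definition}
The data are \emph{compatible} if, at $t=0$, the time derivatives of all orders $j\ge0$ of $p^a-\zeta u^a\cdot n-g$ vanish on $\Gamma$, and those of $\curl u^a\times n-h$ and $\p_nS^a-k$ vanish on $\Gamma^-(0)$.
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{thm:1}
Let $U_0\in C^\infty(\overline\Omega)$ and $\zeta,g,h,k\in C^\infty([0,1]\times\Gamma)$ be compatible, with $\zeta>0$ and $h\cdot n=0$. Assume \eqref{sub}--\eqref{sign} at $t=0$. Then for some $T>0$ the problem \eqref{euler}--\eqref{bc} has exactly one solution with $U,\p U\in X_T$. This solution belongs to $C^1(\overline{\Omega_T})$ and satisfies \eqref{sub}--\eqref{sign} for $0\le t\le T$.
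\end{theorem}

\begin{remark}
No smallness is required, and only the normal velocity on $\Gamma$ has to be subsonic. If $\mathrm{II}$ is positive definite, then \eqref{sub}--\eqref{sign} hold whenever $U_0$ is $C^1$-close to a nonzero uniform subsonic stream and $\zeta$ is close to $\rho c$.
\end{remark}

The second theorem explains the choice of the space, of the inflow conditions, and of the sign in \eqref{sign}.

\begin{theorem}[Obstructions]\label{thm:2}
Let $\psi(t):=e^{-1/t}$ and let $S_0$ be constant. In {\rm a)} and {\rm b)}, let $\Omega$ be the unit ball and let $U_0$ be constant with $u_0=(1,0,0)$ and $c_0>1$.
\begin{itemize}
\item[\rm a)] For $\zeta=\rho_0c_0$, $g=p_0-\zeta x_1$, $h=0$, and $k=\psi(t)x_1$, the solution of Theorem \ref{thm:1} satisfies $S(t)\notin H^{5/2}(\Omega)$ and $S(t)\notin C^{1,\alpha}(\overline\Omega)$ for all $\alpha>1/2$ and all small $t>0$.
\item[\rm b)] For no $T>0$ is there a solution of \eqref{euler}--\eqref{ic} in $C^1(\overline{\Omega_T})$ with $S=S_0+\psi(t)$ on $\Sigma_T^-$.
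\item[\rm c)] Let $\Omega$ be arbitrary, and suppose that $\rho\,\mathrm{II}(u,u)-\p_np<0$ and $\nabla_\tau m\neq0$ at some point of $E(0)$. For $k=\psi(t)$, the problem \eqref{euler}--\eqref{bc} has no solution in $C^1(\overline{\Omega_T})$ for any $T>0$.
\end{itemize}
\end{theorem}

\section{Estimates for the Linear Problems}\label{sec:3}

\subsection{Basic States}

\begin{lemma}\label{lem:X}
Let $T\le1$. The following statements hold with bounds independent of $T$.
\begin{itemize}
\item[\rm a)] The space $X_T$ is an algebra and is stable under composition with smooth functions. If $f|_{t=0}=0$, then $\tn f\le T\tn{\p_tf}$.
\item[\rm b)] The trace of $f\in X_T$ lies in $L^\infty(0,T;H^1(\Gamma))\cap H^1(\Sigma_T)$.
\item[\rm c)] If $U,\p U\in X_T$, then $U\in H^2(\Omega_T)$ and $ZU\in C^{1/2}(\overline{\Omega_T})$. Moreover, $Z^2U(t)$ is bounded in $H^1(\Omega)$, and hence in $L^4(\Gamma)$.
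\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from the Leibniz and chain rules and integration in time. For b), write $\int_\Gamma|Zf|^2$ as a volume integral of $\p_n|Zf|^2$ and move $Z$ by parts. This leaves products of $\p_nf$ with $Zf$ or $Z^2f$, and lower-order terms. For c), $ZU(t)$ is bounded in $W^{1,6}(\Omega)$ and Lipschitz in $t$ with values in $L^6(\Omega)$. Morrey's inequality and interpolation give the H\"older bound. The other claims follow from the definition of the norm.
\end{proof}

For a function $\mathring U$ on $\Omega_T$, $T\le 1$, let $\rho$, $c$, $m$, $D$, $D_\tau$ be the associated quantities. Extend $\zeta$ smoothly and positively, and define
\[
\beta:=1-\frac{m^2}{c^2},\qquad \lambda_1:=1+\frac{\rho m}\zeta,\qquad \lambda_2:=1+\frac{\zeta m}{\rho c^2},\qquad
\gamma:=\frac{\rho\lambda_2}{\zeta\lambda_1},\qquad r:=\sqrt{m^2+z}.
\]
We call $\mathring U$ a \emph{basic state} if $(\mathring p,\mathring S)$ takes values in a fixed compact subset of the domain of $\rho$ and
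\begin{subequations}\label{basic}
\begin{alignat}{2}
&\tn{(\mathring U,\p\mathring U)}\le K,\label{B1}\\
&c-|m|\ge\kappa,\quad\lambda_1\ge\kappa,\quad\lambda_2\ge\kappa&\qquad&\text{where }z\le3z_0,\label{B2}\\
&Dm\ge\kappa,\quad|\nabla_\tau m|\ge\kappa&&\text{where }r\le\kappa,\label{B3}
\end{alignat}
\end{subequations}
with $0<\kappa<\sqrt{z_0}$. Conditions \eqref{B2}--\eqref{B3} are quantitative forms of \eqref{sub}--\eqref{sign}. In this section, the constants in $\lesssim$ depend on $K$ and $\kappa$ but not on $T$.

\subsection{The Acoustic Estimate}

Let $L(\pi,v):=(D\pi+\rho c^2\dv v,\ Dv+\rho^{-1}\nabla\pi)$. The next estimate requires no condition on the inflow region.

\begin{proposition}\label{pro:ac}
Let $(\pi,v)\in H^2(\Omega_T)$ vanish at $t=0$ together with its first derivatives, and let $\pi=\zeta v\cdot n$ on $\Sigma_T$. Put $F:=L(\pi,v)$. Then
\begin{equation}\label{ac}
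\|\p(\pi,v)(t)\|_2^2+\int_0^t\|(\nabla_\tau\pi,\,m\dv_\tau v_\tau)\|_\Gamma^2
\lesssim\|\curl v(t)\|_2^2+\int_0^t\|(\p\pi,\p v,F,ZF)\|_2^2 .
\end{equation}
Moreover, for $\mu=m$ and for $\mu=\min\{m,0\}$,
\begin{equation}\label{dc}
\|\mu\nabla_\tau v\|_\Gamma\lesssim\|(\nabla_\tau\pi,\ m\dv_\tau v_\tau,\ \mu\, n\cdot\curl v,\ \pi,\ v)\|_\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{dc} follows from the div--curl estimate on $\Gamma$ for $\mu v_\tau$ and from $v\cdot n=\pi/\zeta$. We prove \eqref{ac} in four steps. Put $\mathcal R:=|(\pi,v,\p\pi,\p v,F,ZF)|$, and write $A\equiv B$ if $|A-B|\lesssim\mathcal R$.

\smallskip\noindent{\it Step 1: Wave equations.} We work where $z\le3z_0$. Let $w:=v\cdot n$, $a:=\dv_\tau v_\tau$, and $\varpi:=\p_nv_\tau-\nabla_\tau w$, so that $|\varpi|\lesssim|\curl v|+|v|$. The system reads
\begin{equation}\label{split}
D\pi+\rho c^2(\p_nw+a)=f_0,\qquad Dw+\rho^{-1}\p_n\pi=f_1,\qquad Dv_\tau+\rho^{-1}\nabla_\tau\pi=f_2,
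\end{equation}
with $|f_i|+|Zf_i|\lesssim\mathcal R$. Consequently
\begin{equation}\label{aw}
Da\equiv-\rho^{-1}\Delta_\tau\pi,\qquad D\varpi\equiv\p_nf_2 .
\end{equation}
To avoid normal derivatives of $f_0$ and $f_1$, we define substitutes $\pi_n,w_n$ for $\p_n\pi,\p_nw$ by
\begin{equation}\label{subst}
D_\tau\pi+m\pi_n+\rho c^2(w_n+a)=0,\qquad D_\tau w+mw_n+\rho^{-1}\pi_n=0 .
\end{equation}
This system is uniquely solvable because $|m|<c$. Put $W:=w-\pi/\zeta$ and $W_n:=w_n-\pi_n/\zeta$. For $\phi\in\{\pi,w,W\}$, put $\phi_D:=D_\tau\phi+m\phi_n$. The difference $\phi_n-\p_n\phi$ and its $Z$-derivatives are $O(\mathcal R)$. Hence
\begin{equation}\label{closed}
D\phi_n\equiv\p_n\phi_D,\qquad D\nabla_\tau\phi\equiv\nabla_\tau\phi_D,\qquad \p_n\nabla_\tau\phi\equiv\nabla_\tau\phi_n .
\end{equation}
By \eqref{subst}, $\pi_D=-\rho c^2(w_n+a)$ and $w_D=-\pi_n/\rho$. Applying $D$ and using \eqref{aw} and \eqref{closed}, we get $Dw_D\equiv c^2\p_n(w_n+a)$ and
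\begin{equation}\label{waves}
c^{-2}D\pi_D\equiv\p_n\pi_n+\Delta_\tau\pi,\qquad
c^{-2}DW_D\equiv\p_nW_n+\Delta_\tau W+\dv_\tau\varpi .
\end{equation}

\smallskip\noindent{\it Step 2: Three energies.} Write $A\doteq B$ if $A-B$ is the sum of an $O(\mathcal R^2)$ term and the tangential divergence of an $O(\mathcal R^2)$ field. Suppose that $De\doteq\p_n\Psi$ with $e,\Psi=O(\mathcal R^2)$. Then, for a Lipschitz weight $\theta$ supported in $z\le3z_0$,
\begin{equation}\label{balance}
\frac d{dt}\int_\Omega\theta e+\int_\Gamma\theta\,\Phi=O(\|\mathcal R\|_2^2),\qquad \Phi:=me-\Psi .
\end{equation}
We call $\Phi$ the flux of $e$. From \eqref{closed} and \eqref{waves},
\begin{align*}
D(c^{-2}\pi_D^2+\pi_n^2+|\nabla_\tau\pi|^2)&\doteq2\p_n(\pi_D\pi_n),\\
D(2c^{-2}\pi_D\pi_n)&\doteq\p_n(c^{-2}\pi_D^2+\pi_n^2-|\nabla_\tau\pi|^2).
\end{align*}
For $0<b\le\kappa/2$, consider the positive definite form
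\[
e_1:=c^{-2}\pi_D^2+\pi_n^2+|\nabla_\tau\pi|^2+2(b-m)c^{-2}\pi_D\pi_n .
\]
The variables
\[
P:=\pi_D-m\pi_n=D_\tau\pi,\qquad N:=\pi_n-mc^{-2}\pi_D=\rho(ma-D_\tau w)
\]
determine $\pi_D$ and $\pi_n$, and the flux of $e_1$ is
\[
\Phi_1=-2PN+b|\nabla_\tau\pi|^2+O(b)(P^2+N^2).
\]

Next, apply $\nabla_\tau$ to the first two equations in \eqref{split} and use \eqref{aw}. This gives the energy and flux
\[
e_2:=\frac{|\nabla_\tau\pi|^2}{\rho c^2}+\rho|\nabla_\tau w|^2+\rho a^2,\qquad
\Phi_2=me_2+2\nabla_\tau\pi\cdot\nabla_\tau w .
\]

Finally, the source term in the equation for $W$ satisfies
\[
W_D\dv_\tau\varpi\doteq-\varpi\cdot D\nabla_\tau W\doteq-D(\varpi\cdot\nabla_\tau W)+\p_nf_2\cdot\nabla_\tau W .
\]
Here $\p_nf_2\cdot\nabla_\tau W\doteq\p_n(f_2\cdot\nabla_\tau W)$, since $f_2\cdot\nabla_\tau\p_nW\doteq0$. On $\Gamma$ we have $W=0$, so $\nabla_\tau W=0$ and $W_D=mW_n$. We obtain the energy and boundary flux
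\[
e_3:=c^{-2}W_D^2+W_n^2+|\nabla_\tau W|^2+2\varpi\cdot\nabla_\tau W\ge-|\varpi|^2,\qquad \Phi_3=-m\beta W_n^2 .
\]

\smallskip\noindent{\it Step 3: The boundary form.} On $\Gamma$ we have $D_\tau w=P/\zeta$ and $\nabla_\tau w=\nabla_\tau\pi/\zeta$, up to terms $O(|\pi|)$ which we omit for the moment. Solving \eqref{subst} gives
\begin{equation}\label{alg}
\beta W_n=-\lambda_1a+\Big(\frac\rho{\zeta^2}-\frac1{\rho c^2}\Big)P,\qquad
N=-\frac\rho\zeta P+\rho ma=-\gamma P-\frac{\rho\beta}{\lambda_1}mW_n .
\end{equation}
Also $\Phi_2=\rho ma^2+\zeta^{-1}(\lambda_1+\lambda_2)|\nabla_\tau\pi|^2\ge\rho ma^2$.

Let $m_\pm:=\max\{\pm m,0\}$ and $Y:=m_+|a|+m_-|W_n|$. Use the first expression for $N$ where $m\ge0$ and the second where $m\le0$. This yields, for some $c_*>0$,
\[
-2PN\ge c_*P^2-CY^2,\qquad |N|+|ma|+|mW_n|\lesssim|P|+Y .
\]
For a constant $A>0$, take the positive Lipschitz weights
\[
K_2:=b+Am_+,\qquad K_3:=b\rho\beta\lambda_1^{-2}+Am_- .
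\]
Then
\[
K_2\Phi_2+K_3\Phi_3\ge A(\rho m_+^2a^2+\beta m_-^2W_n^2)+b\rho m\Big(a-\frac{\beta W_n}{\lambda_1}\Big)\Big(a+\frac{\beta W_n}{\lambda_1}\Big).
\]
By \eqref{alg}, the last factor is $O(|P|)$, so the last term is $O(b)(P^2+Y^2)$. Choose $A$ large and then $b$ small. Restoring the omitted terms and using Cauchy's inequality, we find $c_{**}>0$ such that
\begin{equation}\label{pos}
\Phi_1+K_2\Phi_2+K_3\Phi_3\ge c_{**}(P^2+|\nabla_\tau\pi|^2+m^2a^2)-C\pi^2\quad\text{on }\Gamma .
\end{equation}

\smallskip\noindent{\it Step 4: Conclusion.} Let $\theta(z)\in[0,1]$ equal $1$ for $z\le2z_0$ and $0$ for $z\ge3z_0$. Define
\[
\mathcal H:=\int_\Omega\theta(e_1+K_2e_2+K_3e_3)+\int_\Omega(1-\theta)\Big(\frac{|\p\pi|^2}{\rho c^2}+\rho|\p v|^2\Big).
\]
On the support of $1-\theta$ we have $|\p F|\lesssim|ZF|$, and the usual energy identity applies there. By \eqref{balance}, \eqref{pos}, and the trace theorem,
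\[
\mathcal H(t)+c_{**}\int_0^t\|(\nabla_\tau\pi,ma)\|_\Gamma^2\le C\int_0^t\|\mathcal R\|_2^2 .
\]
The forms $e_1$ and $e_2$ control $\p\pi$, $\p w$, and $a$ up to $O(|f_0|+|f_1|)$, by \eqref{subst}. The div--curl estimate on each level surface controls $\nabla_\tau v_\tau$. Then $\p_nv_\tau=\varpi+\nabla_\tau w$, and $\p_tv_\tau$ is given by \eqref{split}. Therefore
\[
\|\p(\pi,v)\|_2^2\le C\mathcal H+C'\|(\curl v,\pi,v,F)\|_2^2 .
\]
Since $\pi$, $v$, and $F$ vanish at $t=0$, they are bounded by the time integrals of their time derivatives. This proves \eqref{ac}.
\end{proof}

\subsection{Transport in the Interior}

Let $\mathcal E:=\{r=0\}\subset\overline{\Sigma_T}$ be the space-time tangency set.

\begin{lemma}\label{lem:traj}
Outside $\mathcal E$, the function $\vartheta:=m/r\in[-1,1]$ satisfies
\begin{equation}\label{theta}
D\vartheta\ge \frac{1}{Cr}-C .
\end{equation}
Along a particle path through a point outside $\mathcal E$, one has $\int r^{-1}dt\lesssim1$, the function $r$ varies by a bounded factor, and the time spent in $\overline{\Omega_T}$ is $\lesssim\min\{r,T\}$. Moreover, $|\{x:r(t,x)<R\}|\lesssim R^3$.
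\end{lemma}

\begin{proof}
Since $Dz=-m$, we have $|Dr|\lesssim1$ and $D\vartheta=r^{-3}(z\,Dm+m^2/2)$. Thus \eqref{B3} gives \eqref{theta}. Integration bounds $\int r^{-1}dt$, and hence the variation of $\log r$. The bound on the time follows. The set $\{r<R\}$ lies in $\{z<R^2,\ |m|<R\}$. For $R\le\kappa$, its intersection with each level surface of $z$ has area $\lesssim R$, by \eqref{B3} and Lemma \ref{lem:X}\,c).
\end{proof}

In particular, a backward path from a point outside $\mathcal E$ either reaches $t=0$ or leaves transversally through $\Sigma_T^-$. For functions on $\Sigma_T^-$ we use the seminorm
\[
[\sigma]:=\sup_{0<t<T}\Big\{\big\||m|^{1/6}Z\sigma\big\|_{L^6(\Gamma^-(t))}+\big\||m|^{1/2}Z^2\sigma\big\|_{L^2(\Gamma^-(t))}\Big\}.
\]

\begin{proposition}\label{pro:tr}
Let the basic state, the matrix $B$, and $f$ be smooth, with $\tn B\lesssim1$. Let $q^-$ be smooth on $\overline{\Sigma_T^-}$, and let $f$ and $q^-$ be flat. Then the solution of
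\[
Dq=Bq+f\ \text{ in }\Omega_T,\qquad q=q^-\ \text{ on }\Sigma_T^-,\qquad q|_{t=0}=0
\]
is smooth on $\overline{\Omega_T}\setminus\mathcal E$. If $T$ is small, depending only on $K$, $\kappa$, and the bound for $B$, then
\begin{equation}\label{tr}
\tn q\lesssim\|q^-\|_{L^\infty}+T^{1/7}\big(\tn f+[q^-]\big).
\end{equation}
\end{proposition}

\begin{proof}
Smoothness follows from the method of characteristics and Lemma \ref{lem:traj}. It suffices to prove \eqref{tr} for $B=0$ and for flat $f\in X_T$ which are smooth outside $\mathcal E$. The general case then follows by a Neumann series in the algebra $X_T$. Clearly $\|q\|_\infty\le\|q^-\|_{L^\infty}+T\tn f$. To estimate the derivatives, we normalize $\tn f+[q^-]\le1$.

\smallskip\noindent{\it Step 1: Pointwise inequalities.} Fix a dyadic number $R\lesssim1$ and put $\delta:=\min\{R,T\}$. Backward paths from $\mathcal O_R:=\{R\le r<2R\}$ stay in $\mathcal O_R':=\{R/C\le r\le CR\}$ and last for a time $\lesssim\delta$. Let $Y,Y'$ range over the fields $Z$ and $R^{-1}z\p_n$, and set
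\[
N_1:=\sum|Yq|,\qquad N_2:=\sum|YY'q| .
\]
The identity $r^2\p_n=m(D-D_\tau)+z\p_n$ gives
\begin{equation}\label{normal}
|\p\phi|\lesssim R^{-1}\Big(|D\phi|+\sum|Y\phi|\Big)\quad\text{on }\mathcal O_R' .
\end{equation}
Note that $[D,z\p_n]=-m\p_n+z[D,\p_n]$. Thus on $\mathcal O_R'$ we can write $[D,Y]=\alpha\cdot\p$, where
\[
|\alpha|\lesssim1,\qquad|Y'\alpha|\lesssim R^{-1}+\Lambda,\qquad \Lambda:=|Z\p\mathring U|+\sqrt z\,|\p_n\p\mathring U| .
\]
Here $\|\Lambda\|_6\lesssim1$. The coefficients of $[Y,\p]$ are $O(R^{-1})$. Put
\[
H:=\sum|Yf|+(R^{-1}+\Lambda)(|f|+N_1).
\]
Commuting the equation with $Y$ and $YY'$ and using \eqref{normal}, we obtain successively
\begin{align}
&|\p q|\lesssim R^{-1}(|f|+N_1),&&|DYq|\lesssim|Yf|+R^{-1}(|f|+N_1),\label{N1}\\
&|\p Yq|\lesssim R^{-1}(N_2+H),&&|DYY'q|\lesssim|YY'f|+R^{-1}(N_2+H).\label{N2}
\end{align}

\smallskip\noindent{\it Step 2: Estimates on one shell.} At $t=0$ we have $N_1=N_2=0$. At an entry point we have $N_1\lesssim|Zq^-|$ and $N_2\lesssim|Z^2q^-|$, because $z=0$ there. Since $\delta/R\le1$, Gr\"onwall's inequality along each path removes the terms $R^{-1}N_1$ in \eqref{N1} and $R^{-1}N_2$ in \eqref{N2}.

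The Jacobian of the flow is comparable to $1$. When points are parametrized by their time and place of entry, the volume element is comparable to $|m|\,dt\,d\Gamma$. Minkowski's inequality therefore gives
\begin{align*}
\|N_1\|_{L^6(\mathcal O_R)}&\lesssim\delta^{1/6}+\delta\|Yf\|_{L^6(\mathcal O'_R)}+\|f\|_{L^6(\mathcal O'_R)},\\
\|N_2\|_{L^2(\mathcal O_R)}&\lesssim\delta^{1/2}+\delta\|YY'f\|_{L^2(\mathcal O'_R)}+\|H\|_{L^2(\mathcal O'_R)},
\end{align*}
where each norm is a supremum over time slices.

Since $z/R\lesssim\sqrt z$ on $\mathcal O'_R$, the two middle terms are $\lesssim\delta$. The volume bound in Lemma \ref{lem:traj} and integration from $t=0$ give
\[
\|f\|_{L^6(\mathcal O_R')}\lesssim\min\{R^{1/2},T\}\le\delta^{1/2},\qquad \|Yf\|_{L^2(\mathcal O_R')}\lesssim\delta .
\]
Hence $\|N_1\|_{L^6(\mathcal O_R)}\lesssim\delta^{1/6}$. The same bound holds on $\mathcal O_R'$, which is covered by boundedly many shells. As $\|R^{-1}+\Lambda\|_{L^3(\mathcal O_R')}\lesssim1$, H\"older's inequality yields
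\[
\|H\|_{L^2(\mathcal O'_R)}\lesssim\delta^{1/6},\qquad\|N_2\|_{L^2(\mathcal O_R)}\lesssim\delta^{1/6}.
\]

\smallskip\noindent{\it Step 3: Summation.} By \eqref{N1} and \eqref{N2}, on $\mathcal O_R$,
\[
\sqrt z\,|\p_nq|\lesssim|f|+N_1,\qquad|\p_nq|+\sqrt z\,|\p_nZq|+z|\p_n^2q|\lesssim N_2+H .
\]
Since $\sum_R\min\{R,T\}^{1/6}\lesssim T^{1/7}$, we obtain \eqref{tr}.
\end{proof}

\begin{lemma}\label{lem:trace}
If $q$ is smooth on $\overline{\Omega_T}$ and flat, then $\|mZ^2q\|_{L^2(\Sigma_T)}\lesssim\tn q+T\tn{Dq}$.
\end{lemma}

\begin{proof}
The identity $m\p_nq=Dq-D_\tau q$ and its $Z$-derivatives bound $\|m\p_nq\|_6$ and $\|m\p_nZq\|_2$ by $C(\tn q+\tn{Dq})$. After commuting $D$ with $Z^2$, we get the same bound for $\|mDZ^2q\|_2$. Now integrate $D(m|Z^2q|^2)$ over $\Omega_T$. The lateral boundary term is $\int_{\Sigma_T}m^2|Z^2q|^2$, and all other terms are $\lesssim\tn q^2+T\tn q\,\tn{Dq}$.
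\end{proof}

\subsection{Transport along the Inflow Region}

By \eqref{B3}, we have $D_\tau m\ge\kappa-C|m|$ on $\Gamma$. Thus backward integral curves of $D_\tau$ issuing from $\overline{\Sigma_T^-}$ stay in the inflow region until $t=0$. Furthermore, if $\phi\in H^1(\Sigma^-_T)$, then on $\Gamma^-(t)$
\[
D_\tau(|m||\phi|^2)\le-\kappa|\phi|^2+C|m||\phi|^2+2|\phi||mD_\tau\phi| .
\]
The weight $|m|$ vanishes on $E(t)$, so
\begin{equation}\label{hardy}
\frac d{dt}\int_{\Gamma^-(t)}|m||\phi|^2\lesssim\int_{\Gamma^-(t)}\big(|m||\phi|^2+m^2|D_\tau\phi|^2\big).
\end{equation}
The source carries the weight $m^2$, which is the weight available in \eqref{ac}--\eqref{dc}.

\begin{lemma}\label{lem:bd}
Let the basic state be smooth. Let $B$ and $f$ be smooth on $\overline{\Sigma_T}$, with $f$ flat and
\[
\|(B,f)\|_{L^\infty}+\sup_t\|Z(B,f)\|_{L^4(\Gamma)}+\|m\nabla_\tau^2(B,f)\|_{L^2(\Sigma_T)}\lesssim1 .
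\]
Then the solution of $D_\tau\sigma=B\sigma+f$, $\sigma|_{t=0}=0$, is smooth and flat on $\overline{\Sigma_T^-}$. It satisfies $\|\sigma\|_{L^\infty}\lesssim T$ and $[\sigma]\lesssim1$.
\end{lemma}

\begin{proof}
Integration along $D_\tau$ gives the $L^\infty$ bound and $\|\nabla_\tau\sigma\|_{L^4(\Gamma^-(t))}\lesssim1$. Differentiating twice, we have
\[
|D_\tau\nabla_\tau^2\sigma|\lesssim|\nabla_\tau^2\sigma|+(1+|\nabla_\tau^2\mathring U|+|\nabla_\tau B|)|\nabla_\tau\sigma|+|\nabla_\tau^2(B,f)| .
\]
Hence \eqref{hardy} and Lemma \ref{lem:X}\,c) bound $|m|^{1/2}\nabla_\tau^2\sigma$ in $L^2(\Gamma^-(t))$.

Near $E(t)$, the function $|m|$ can serve as a $C^1$ coordinate on $\Gamma^-(t)$, with uniform bounds. Regard it as the distance to an axis in $\mathbb R^3$. The Sobolev inequality for axisymmetric functions then gives
\[
\big\||m|^{1/6}\phi\big\|_{L^6(\Gamma^-(t))}\lesssim\big\||m|^{1/2}(\phi,\nabla_\tau\phi)\big\|_{L^2(\Gamma^-(t))},
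\]
which we apply to $\phi=\nabla_\tau\sigma$. The terms of $[\sigma]$ containing $\p_t$ are obtained from the equation.
\end{proof}

\section{Existence of Solutions}\label{sec:4}

\subsection{Approximate Solution}

Choose $z_0$ so small that \eqref{sub} holds at $t=0$ for $|z|\le4z_0$. Let $\tilde g$ be a flat extension of $g-(p^a-\zeta u^a\cdot n)$ to a neighborhood of $\overline\Omega$. Then $\bar U:=U^a+(\tilde g,0,0)$ satisfies \eqref{ic} and \eqref{bca}.

Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On $\Gamma$, put
\[
(\tilde h,\tilde k):=\chi_0\big(t^{-1/2}u_0\cdot n\big)\,(h-\curl u^a\times n,\ k-\p_nS^a).
\]
The cut-off is supported within distance $C\sqrt t$ of $\Gamma^-(0)$, so $(\tilde h,\tilde k)$ is flat by compatibility. Extend these functions as constants along the normals, and define near $\Gamma$
\[
\bar h:=\curl u^a\times n+\tilde h,\qquad\bar k:=\p_nS^a+\tilde k .
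\]
For a velocity field with initial value $u_0$ and a given Lipschitz bound, the cut-off equals $1$ on $\Sigma_T^-$ when $T$ is small. There $(\bar h,\bar k)=(h,k)$.

We seek the solution in the form $U=\bar U+V$ with $V=(\pi,v,s)$.

\subsection{The Retarded Scheme}

For small $\e>0$, let $\Omega^\e\supset\overline\Omega$ be the domain bounded by $\Gamma^\e:=\{z=-\e\}$. The results of Section \ref{sec:3} hold on $\Omega^\e$, uniformly in $\e$, with $z+\e$ in place of $z$. Denote the corresponding norm by $\tn\cdot^\e$. It dominates the norm on $\Omega$.

Take a partition of unity whose members are supported either in $\{z>z_0/4\}$ or in a boundary chart $(y,z)$ with $z<z_0/2$. Define $J_\e V$ as the sum of the following modifications of the pieces of $V$. An interior piece is mollified in $(t,x)$. A boundary piece is mollified in $(t,y)$ only and evaluated at $z+\e$. All mollifiers have scale $\e$ and are supported in $\e<t<2\e$. If $V$ is smooth and flat on $[0,t_1]\times\overline\Omega$, then $J_\e V$ is smooth and flat on $[0,t_1+\e]\times\overline{\Omega^\e}$.

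\begin{lemma}\label{lem:J}
Let $M:=\tn{(V,\p V)}_{t_1}$, and let $\mu$ be Lipschitz. Uniformly in $\e$,
\begin{gather}
\tn{(J_\e V,\ \p J_\e V,\ \e Z\p J_\e V)}^\e_{t_1+\e}\lesssim M,\qquad\tn{V-J_\e V}_{t_1}\lesssim\e M,\label{J1}\\
\|\mu\nabla_\tau^3J_\e V\|_{L^2((0,t_1+\e)\times\Gamma^\e)}\lesssim\|\mu\nabla_\tau^3V\|_{L^2(\Sigma_{t_1})}+\|\mu\|_{W^{1,\infty}}M .\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
In each chart, tangential translations and time delays are uniformly bounded on $X_T$. So is the inward shift $f(z)\mapsto f(z+\e')$, $0\le\e'\le\e$, because the weights increase with $z$. The extra derivative $Z$ can be placed on the kernel, and $V-J_\e V$ is $\e$ times an average of translates of first derivatives of the pieces of $V$. This proves \eqref{J1}.

The trace of $J_\e V$ on $\Gamma^\e$ is a mollification of the trace of $V$ on $\Gamma$. Moving $\mu$ inside the convolution produces a difference of two values of $\mu$ at points a distance $O(\e)$ apart. In this error term we integrate by parts once and use Lemma \ref{lem:X}\,c). This proves \eqref{J2}.
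\end{proof}

Set $\mathring U:=\bar U+J_\e V$. Until the end of \S\ref{sec:43}, the symbols $\rho$, $c$, $m$, $D$, $D_\tau$ refer to $\mathring U$. Put $\mathbf b:=-\nabla\rho^{-1}\times\nabla\mathring p$. The scheme consists of three linear problems.

First, on the inflow part of $\Gamma^\e$, we determine $\omega_n$ and $S$ from
\begin{equation}\label{S1}
\p_t\omega_n+\dv_\tau(\omega_n\mathring u_\tau-m\,n\times\bar h)=\mathbf b\cdot n,\qquad D_\tau S=-m\bar k .
\end{equation}
Second, in $\Omega^\e$, we solve
\begin{equation}\label{S2}
D\omega=\omega\cdot\nabla\mathring u-\omega\dv\mathring u+\mathbf b,\qquad DS=0,
\end{equation}
with the inflow values $\omega=\omega_nn+n\times\bar h$ and $S$ from \eqref{S1}. Third, in $\Omega$, we solve
\begin{equation}\label{S3}
\begin{gathered}
Dp+\rho c^2\dv u=0,\qquad \p_tu+\omega\times\mathring u+\nabla\mathcal B+\rho^{-1}\nabla\mathring p=0,\\
\mathcal B:=\mathring u\cdot u-\tfrac12|\mathring u|^2+\rho^{-1}(p-\mathring p),
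\end{gathered}
\end{equation}
with the boundary condition \eqref{bca}. The initial values are those of $U^a$ and $\curl u^a$. If $V$ is known up to time $t_1$, then $\mathring U$ is known up to time $t_1+\e$. The scheme is therefore explicit.

\begin{lemma}\label{lem:solve}
Suppose that $\mathring U$ is a smooth basic state on both $\Omega$ and $\Omega^\e$ for $0\le t\le t_2$, and that $\mathring U-U^a$ is flat. Then \eqref{S1}--\eqref{S3} determine a unique smooth flat function $V=U-\bar U$ on $[0,t_2]\times\overline\Omega$. On the inflow part of $\Gamma^\e$ we have $\omega\times n=\bar h$ and $\p_nS=\bar k$. In $\Omega$ we have $\curl u=\omega$ and
\begin{equation}\label{G}
Du+\rho^{-1}\nabla p=G:=-\sum_j(u_j-\mathring u_j)\nabla\mathring u_j-(p-\mathring p)\nabla\rho^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The pair $(U^a,\curl u^a)$ satisfies all the equations and boundary conditions of the scheme up to flat errors. The functions $\omega$ and $S$ are obtained along characteristics and are smooth outside the tangency set. That set lies on $\Gamma^\e$, so they are smooth on $\overline\Omega$. Comparing the two equations for $S$ gives $\p_nS=\bar k$ at inflow points.

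The first equation in \eqref{S2} is equivalent to
\[
\p_t\omega+\curl(\omega\times\mathring u)-\mathbf b=-\mathring u\dv\omega .
\]
At inflow points, the normal component of the left side vanishes by \eqref{S1}. Thus $\dv\omega=0$ there. Since $D\dv\omega=-\dv\mathring u\,\dv\omega$, we get $\dv\omega=0$ everywhere.

To solve \eqref{S3}, write $u=\nabla\varphi+\mathbf w$ with $\p_t\varphi=-\mathcal B$ and $\p_t\mathbf w=-\omega\times\mathring u-\rho^{-1}\nabla\mathring p$. Take the initial values $\varphi=0$ and $\mathbf w=u_0$. Then $p+\rho D\varphi$ is a known smooth function, and the problem becomes
\[
D(\rho D\varphi)-\rho c^2\Delta\varphi=f\ \text{ in }\Omega,\qquad
\beta\p_n\varphi-mc^{-2}D_\tau\varphi+\gamma D_\tau\varphi=f'\ \text{ on }\Gamma .
\]
The data are smooth and compatible to all orders. The equation is strictly hyperbolic, and the boundary is noncharacteristic for it.

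Freeze the coefficients and consider modes with $D_\tau=\sigma$, $\operatorname{Re}\sigma>0$, and tangential frequency $\eta$. On the decaying mode, $\beta\p_n-mc^{-2}D_\tau$ acts as $(c^{-2}\sigma^2+\beta|\eta|^2)^{1/2}$, the root with positive real part. The Lopatinskii determinant is therefore
\[
(c^{-2}\sigma^2+\beta|\eta|^2)^{1/2}+\gamma\sigma .
\]
Since $\gamma>0$, it has no zero with $\operatorname{Re}\sigma\ge0$ and $(\sigma,\eta)\neq0$. A strictly hyperbolic mixed problem with smooth coefficients, a noncharacteristic boundary, and the uniform Lopatinskii condition has a unique smooth solution for smooth data compatible to all orders; see \cite{Sak} and \cite[Chapter 7]{CP}. This gives $(p,u)$.

Taking the curl in \eqref{S3} yields $\p_t\curl u=\p_t\omega$. Hence $\curl u=\omega$, and \eqref{G} follows.
\end{proof}

\subsection{Inductive Hypothesis and Uniform Estimates}\label{sec:43}

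The inductive hypothesis is that the scheme has a smooth solution up to time $t_1$ and that
\[
(\mathbf H_{t_1})\qquad\mathcal N(t_1):=\tn{(V,\p V)}_{t_1}+\|m\nabla_\tau^3V\|_{L^2(\Sigma_{t_1})}\le1 .
\]
It is trivial for $t_1=0$.

\begin{lemma}\label{lem:ind}
There is $T>0$ such that, for $0<\e\le T$ and $0\le t_1<T$, the hypothesis $(\mathbf H_{t_1})$ implies $(\mathbf H_{t_2})$ with $t_2:=\min\{t_1+\e,T\}$.
\end{lemma}

\begin{proof}
By \eqref{J1}, the bound \eqref{B1} holds on $\Omega^\e$ up to time $t_2$, with $K$ depending only on the data. Lemma \ref{lem:X}\,c) gives $|J_\e V|+|ZJ_\e V|\lesssim T^{1/2}$. Also $Dm\ge D_\tau m-Cr$. It follows from \eqref{sub}--\eqref{sign} that $\mathring U$ is a basic state on $\Omega$ and on $\Omega^\e$, with a fixed $\kappa$, if $T$ is small.

Lemma \ref{lem:solve} extends $V$ smoothly to time $t_2$, so $\mathcal N:=\mathcal N(t_2)$ is finite. We shall show that
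\begin{equation}\label{goal}
\mathcal N\lesssim\eta:=T^{1/7}(1+\mathcal N),
\end{equation}
with a constant depending only on the data. For small $T$ this gives $\mathcal N\le1$. All norms below are taken over $(0,t_2)$.

\smallskip\noindent{\it Step 1: Vorticity and entropy.} By \eqref{S1}, the function
\[
\sigma:=\big(\omega_n-n\cdot\curl u^a,\ \nabla_\tau(S-S^a)\big)
\]
solves $D_\tau\sigma=B\sigma+f$ on the inflow part of $\Gamma^\e$. Here $B$ and $f$ are smooth functions of $(t,x,\mathring U,\nabla_\tau\mathring U)$, because $\mathbf b\cdot n$ contains only tangential derivatives. Moreover, $f$ is flat. The hypotheses of Lemma \ref{lem:bd} follow from Lemma \ref{lem:X}\,c), $(\mathbf H_{t_1})$, and \eqref{J2} with $\mu=m$.

By \eqref{S2}, the function $q:=(\omega-\curl u^a,\nabla(S-S^a))$ solves $Dq=B'q+f'$. Here $B'$ and $f'$ are smooth functions of $(t,x,\mathring U,\nabla\mathring U)$, and $f'$ is flat. The inflow value of $q$ is a linear combination of $\sigma$, $\tilde h$, and $\tilde k$ with smooth coefficients. Lemma \ref{lem:bd} and Proposition \ref{pro:tr} on $\Omega^\e$, followed by Lemma \ref{lem:trace} on $\Omega$, yield
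\begin{equation}\label{q}
\tn q^\e+\|mZ^2q\|_{L^2(\Sigma_{t_2})}\lesssim T^{1/7}.
\end{equation}
In $\Omega$ we have $q=(\curl v,\nabla s)$. Furthermore, $\p_ts=-\mathring u\cdot\nabla s-DS^a$, and $\tn{DS^a}\lesssim T$ by Lemma \ref{lem:X}\,a). This proves \eqref{goal} for the component $s$.

\smallskip\noindent{\it Step 2: The source.} We have $L(\pi,v)=F:=-L(\bar p,\bar u)+(0,G)$ and $\pi=\zeta v\cdot n$ on $\Gamma$. The term $G$ has the form $\Psi(\mathring U,\nabla\mathring U)(V-J_\e V)$ with $\Psi$ smooth. In view of \eqref{J1},
\[
\tn{ZG}\lesssim\e^{-1}\cdot\e\mathcal N+\mathcal N .
\]
Hence $\tn{ZF}\lesssim1+\mathcal N$. Since $F$ is flat, $\tn F\lesssim T(1+\mathcal N)$.

\smallskip\noindent{\it Step 3: Tangential derivatives.} The operators
\[
\mathcal Z(\pi,v):=\big(\zeta Z(\pi/\zeta),\ Zv+(v\cdot Zn)n\big)
\]
preserve the boundary condition and differ from $Z$ by terms of order zero. Let $(\pi',v')$ be the result of applying at most two of them to $(\pi,v)$, and let $F':=L(\pi',v')$.

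Apart from at most three $Z$-derivatives of $F$, the functions $F'$ and $ZF'$ consist of lower-order terms and products $Z^i\mathcal A(t,x,\mathring U)\,\p Z^jV$. Here $\mathcal A$ is smooth, $j\le2$, and $i+j\le3$. For $j=2,1,0$, we estimate these products in $L^\infty\times L^2$, $L^6\times L^6$, and $L^2\times L^\infty$, respectively. Thus $\|(F',ZF')\|_2\lesssim1+\mathcal N$. By \eqref{q} and integration in time,
\[
\|\curl v'\|_2\lesssim\tn q+\|(V,\p V,\p ZV)\|_2\lesssim T^{1/7}+T\mathcal N .
\]
The left side of \eqref{ac} for $(\pi',v')$ is therefore $\lesssim\eta^2$.

On $\Gamma$, the operator $n\cdot\curl$ is tangential. Its commutator with at most two operators $\mathcal Z$ is thus tangential of order at most two. So $\|m\,n\cdot\curl v'\|_{L^2(\Sigma_{t_2})}\lesssim\eta$, by \eqref{q} and Lemma \ref{lem:X}. With \eqref{dc}, we obtain
\begin{equation}\label{tan}
\sum_{j\le2}\sup_t\|\p Z^j(\pi,v)\|_2+\|m\nabla_\tau^3(\pi,v)\|_{L^2(\Sigma_{t_2})}\lesssim\eta .
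\end{equation}

\smallskip\noindent{\it Step 4: Normal derivatives.} Write $V':=(\pi,v)$. Near $\Gamma$, the first two equations in \eqref{split} determine $\p_n(\pi,v\cdot n)$, and $\curl v$ determines $\p_nv_\tau$. For $z\ge2z_0$, the field $\p_n$ is a combination of the $Z$. Thus
\begin{equation}\label{rec}
\p_nV'=\mathcal A(x,\mathring U)\,(V',ZV',q,F)
\end{equation}
with a smooth matrix $\mathcal A$.

By \eqref{tan} and the Sobolev inequality, $\|(V',ZV',Z^2V')\|_6\lesssim\eta$. Applying $Z$ to \eqref{rec} gives $\|\p_nZV'\|_6\lesssim\eta$, and hence $\|(V',ZV')\|_\infty\lesssim\eta$. Applying $z\p_n$ and $z\p_nZ$ to \eqref{rec} gives $\|z\p_n^2(V',ZV')\|_2\lesssim\eta$. Together with \eqref{tan}, these bounds say that $\tn{(V',ZV')}\lesssim\eta$. Finally, \eqref{rec} and the algebra property give $\tn{\p_nV'}\lesssim\eta$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Existence in Theorem \ref{thm:1}}

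After finitely many applications of Lemma \ref{lem:ind}, we have solutions $U^\e=\bar U+V^\e$ of the scheme on $[0,T]$ with $\mathcal N(T)\le1$. They are bounded in $W^{1,\infty}(\Omega_T)\cap H^2(\Omega_T)$. Along a subsequence, $U^\e\to U$ uniformly and weakly in $H^2(\Omega_T)$. By lower semicontinuity, $U,\p U\in X_T$. Since $\mathring U-U^\e$ and $G$ are $O(\e)$, the limit satisfies \eqref{euler}, \eqref{ic}, and \eqref{bca}. As in Lemma \ref{lem:ind}, it is a basic state.

By \eqref{q}, the values of $(\omega,\nabla S)$ on $\Gamma$ and on $\Gamma^\e$ differ by $O(\sqrt\e)$ in $L^2$. For small $\e$, every compact subset of the inflow region of $U$ corresponds to inflow points of $\Gamma^\e$. Passing to the limit in the traces, we obtain \eqref{bcb}.

It remains to show that $U\in C^1(\overline{\Omega_T})$. As in \eqref{rec}, $\p U$ is a smooth function of $x$, $U$, $ZU$, and $q:=(\curl u,\nabla S)$. Thus $q\in H^1(\Omega_T)\cap L^\infty$ solves an equation $Dq=\Psi(x,U,ZU,q)$ with $\Psi$ smooth, along almost every particle path. The functions $U$ and $ZU$ are continuous. The initial and inflow values of $q$ are continuous and agree at $t=0$, the latter being given by $h$, $k$, $U$, and $ZU$. By Lemma \ref{lem:traj}, the starting point of a path depends continuously on its end point, also on $\mathcal E$. Hence $q$ is continuous, and so is $\p U$. \qed

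\section{Uniqueness of Solutions}\label{sec:5}

Let $U$ be the solution just constructed, and let $\widetilde U$ be another solution with $\widetilde U,\p\widetilde U\in X_T$. Quantities associated with $\widetilde U$ carry a tilde. Suppose that the two solutions agree up to a time $t_0<T$. By Lemma \ref{lem:X}\,c), both are basic states on a short interval starting at $t_0$. It suffices to prove that they agree there. We shift time so that $t_0=0$.

Let $V=(\pi,v,s):=\widetilde U-U$ and $q:=(\curl u,\nabla S)$. On $\Gamma$, put
\[
\sigma:=(n\cdot\curl u,\ \nabla_\tau S),\qquad d:=(\curl u\times n-h,\ \p_nS-k).
\]
Define
\[
y(t):=\|(V,\p V)\|_2^2,\qquad y_\Gamma(t):=\int_{\widetilde\Gamma^-(t)}|\widetilde m|\,|\widetilde\sigma-\sigma|^2,\qquad
I(t):=\int_0^t\|(\nabla_\tau\pi,\widetilde m\dv_\tau v_\tau)\|_\Gamma^2 .
\]

\smallskip\noindent{\it Step 1: Preliminary bounds.} The function $V$ is Lipschitz. The Gagliardo--Nirenberg inequality $\|V\|_\infty^3\lesssim\|V\|_6^2\|V\|_{W^{1,\infty}}$ and the trace theorem on the level surfaces of $z$ give
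\begin{equation}\label{U1}
\|V\|_\infty^3+\|V\|_{L^4(\Gamma)}^2+\|z^{-1/4}V\|_3^2\lesssim y .
\end{equation}
We also have, uniformly in time,
\begin{equation}\label{U2}
\|r\p_nq\|_6+\|m\nabla_\tau q\|_{L^4(\Gamma)}+\|\nabla_\tau q\|_\Gamma+\|d/m\|_\Gamma\lesssim1 .
\end{equation}
Indeed, $Dq\in X_T$ by \eqref{euler}. As in Lemma \ref{lem:trace}, it follows that $m\p_nq\in L^6(\Omega)$ and $mZq\in H^1(\Omega)$. This bounds the first two terms. The third is bounded by Lemma \ref{lem:X}\,b). The fourth is bounded by Hardy's inequality, because $d\in H^1(\Gamma)$ vanishes on $\Gamma^-(t)$.

The two inflow regions may differ, but
\begin{equation}\label{U3}
|m|+|\widetilde m|=|\widetilde m-m|\le|V|\quad\text{on }\widetilde\Gamma^-(t)\setminus\Gamma^-(t).
\end{equation}

\smallskip\noindent{\it Step 2: The acoustic part.} We apply Proposition \ref{pro:ac} with the basic state $\widetilde U$. The source satisfies $|F|+|ZF|\lesssim|\p V|+|V|(1+|Z\p U|)$, so its squared $L^2$ norm is $\lesssim y$. Using also the equation for $s$, we get
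\begin{equation}\label{U4}
y(t)+I(t)\lesssim\|(\widetilde q-q)(t)\|_2^2+\int_0^ty .
\end{equation}

\smallskip\noindent{\it Step 3: Interior transport.} We have
\[
|\widetilde D(\widetilde q-q)|\lesssim|V||\p_nq|+|V|(1+|Zq|)+|\p V| .
\]
Perform the energy estimate with the weight $e^{-\widetilde\vartheta}$. To justify it, replace $z$ by $z+\delta$ in $\widetilde\vartheta$ and let $\delta\to0$. By \eqref{theta}, the weight produces a positive multiple of $\int\widetilde r^{\,-1}|\widetilde q-q|^2$ on the left side. Therefore
\[
\|(\widetilde q-q)(t)\|_2^2\lesssim\int_0^t\Big(y+\int_\Omega\widetilde r\,|V|^2|\p_nq|^2+\int_{\widetilde\Gamma^-}|\widetilde m|\,|\widetilde q-q|^2\Big).
\]
Since $\widetilde r\le r+C|V|$ and $r\ge\sqrt z$, the volume integral is at most
\[
\|r\p_nq\|_6^2\,\|z^{-1/4}V\|_3^2+C\|V\|_\infty^3\|\p_nq\|_2^2\lesssim y .
\]
On $\widetilde\Gamma^-$ we have $\widetilde d=0$, so $|\widetilde q-q|\lesssim|\widetilde\sigma-\sigma|+|d|$. By \eqref{U1}--\eqref{U3},
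\[
\int_{\widetilde\Gamma^-}|\widetilde m||d|^2\le\|V\|_\infty^3\|d/m\|_\Gamma^2\lesssim y .
\]
Consequently
\begin{equation}\label{U5}
\|(\widetilde q-q)(t)\|_2^2\lesssim\int_0^t(y+y_\Gamma).
\end{equation}

\smallskip\noindent{\it Step 4: Boundary transport.} Restrict \eqref{euler} to the boundary. Take the surface curl of the momentum equation and the surface gradient of the entropy equation. As in \eqref{S1}, this gives, on all of $\Gamma$,
\[
D_\tau\sigma=\Psi(t,x,U,\nabla_\tau U)+\mathcal D(md).
\]
Here $\Psi$ is smooth, and $\mathcal D$ is a fixed tangential differential operator of first order. The same equation holds for $\widetilde U$. Hence, on $\widetilde\Gamma^-$,
\[
|\widetilde D_\tau(\widetilde\sigma-\sigma)|\lesssim|V|(1+|\nabla_\tau q|)+|\nabla_\tau V|+|\mathcal D(md)| .
\]
We have $|\widetilde m|\le|m|+|V|$, and \eqref{U3} applies wherever $\mathcal D(md)\ne0$. Thus
\[
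|\widetilde m\widetilde D_\tau(\widetilde\sigma-\sigma)|\lesssim|V|(1+|m\nabla_\tau q|)+|V|^2|\nabla_\tau q|+|\widetilde m\nabla_\tau V| .
\]
By \eqref{U1} and \eqref{U2}, the squared $L^2$ norms of the first two terms are $\lesssim y$. By \eqref{dc} with $\mu=\min\{\widetilde m,0\}$, that of the last term on $\widetilde\Gamma^-$ is $\lesssim I'+y_\Gamma+y$. Lemma \ref{lem:X}\,b) allows us to apply \eqref{hardy}, and we obtain
\begin{equation}\label{U6}
y_\Gamma(t)\lesssim I(t)+\int_0^t(y+y_\Gamma).
\end{equation}

Combining \eqref{U4}, \eqref{U5}, and \eqref{U6} yields $y+y_\Gamma\lesssim\int_0^t(y+y_\Gamma)$. Gr\"onwall's inequality gives $V=0$. The proof of Theorem \ref{thm:1} is complete. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:6}

\noindent{\it Proof of {\rm a)}.} Keep $p$ and $u$ constant, so that $m=x_1$ on $\Gamma$. Let $b(t,x_1)$ be the smooth solution of
\[
\p_tb+(1-x_1^2)\p_1b=-\psi(t)x_1^2\quad(-1\le x_1\le0),\qquad b=S_0\quad(t\le0).
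\]
This is the equation $D_\tau b=-mk$. Put $\varrho:=(x_2^2+x_3^2)^{1/2}$, $\xi:=(1-\varrho^2)^{1/2}$, and
\[
S(t,x):=b(t-x_1-\xi,\,-\xi).
\]
Then $(p,u,S)$ solves \eqref{euler}--\eqref{bc}. It belongs to the class of Theorem \ref{thm:1}, by Lemma \ref{lem:bd} and Proposition \ref{pro:tr} applied to $\nabla S$. It is therefore the unique solution. We compute
\[
\p_\varrho S=-\varrho\,\xi\,\Theta,\qquad\Theta:=(\psi-\p_1b)(t-x_1-\xi,-\xi).
\]
Since $|\p_1b|\lesssim t\psi(t)$, the function $\Theta$ is positive near the equator for each small $t>0$. As $\xi$ is comparable to $(1-\varrho)^{1/2}$, we get $S(t)\notin C^{1,\alpha}$ for $\alpha>1/2$.

Near the equator, $|\p_\varrho^2S|$ is comparable to $\xi^{-1}$. The ball is given by $|x_1|<\xi$, and $\varrho\,d\varrho=-\xi\,d\xi$. So $\int|\p_\varrho^2S|^3$ diverges like $\int_0\xi^{-1}d\xi$. Since $H^{5/2}(\Omega)\subset W^{2,3}(\Omega)$, part a) follows.

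\smallskip\noindent{\it Proof of {\rm b)}.} A $C^1$ solution would satisfy $\psi'(t)=D_\tau S=-m\p_nS$ on $\Gamma^-(t)$. For small $t>0$, the function $m$ still changes sign on $\Gamma$. Letting $m\to0$ within $\Gamma^-(t)$ gives $\psi'(t)=0$, a contradiction.

\smallskip\noindent{\it Proof of {\rm c)}.} Suppose that a $C^1$ solution exists, and extend $u$ as a $C^1$ field. For small $t>0$, there is a point $x\in E(t)\cap\overline{\Gamma^-(t)}$ near the given point. Along the particle path through $(t,x)$ we have $D^2z=-Dm>0$ on $[0,t]$, and $z=Dz=0$ at time $t$. The path therefore lies in $\Omega$ during $[0,t)$. Since $S_0$ is constant, $\nabla S=0$ along it, and $\nabla S(t,x)=0$ by continuity. But \eqref{bcb} gives $\p_nS(t,x)=\psi(t)>0$. \qed

\begin{thebibliography}{99}\small

\bibitem{AKM} S.\,N. Antontsev, A.\,V. Kazhikhov, V.\,N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

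\bibitem{BK} A.\,F. Bennett, P.\,E. Kloeden, The ill-posedness of open ocean models, \emph{J. Phys. Oceanogr.} 11 (1981), 1027--1029.

\bibitem{BS} S. Benzoni-Gavage, D. Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.

\bibitem{CFN} J.\,G. Charney, R. Fj\o rtoft, J. von Neumann, Numerical integration of the barotropic vorticity equation, \emph{Tellus} 2 (1950), 237--254.

\bibitem{CP} J. Chazarain, A. Piriou, \emph{Introduction to the Theory of Linear Partial Differential Equations}, North-Holland, 1982.

\bibitem{Chen} S. Chen, Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary, \emph{Front. Math. China} 2 (2007), 87--102.

\bibitem{DX} K. Duru, C. Xu, On well-posed energy/entropy stable boundary conditions for the rotating shallow water equations, arXiv:2601.02513.

\bibitem{GS} F. Gazzola, P. Secchi, Inflow-outflow problems for Euler equations in a rectangular cylinder, \emph{NoDEA} 8 (2001), 195--217.

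\bibitem{GKM} G.-M. Gie, J.\,P. Kelliher, A.\,L. Mazzucato, The 3D Euler equations with inflow, outflow and vorticity boundary conditions, arXiv:2203.15180.

\bibitem{Gues} O. Gu\`es, Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique, \emph{Comm. Partial Differential Equations} 15 (1990), 595--645.

\bibitem{GKTT} Y. Guo, C. Kim, D. Tonon, A. Trescases, Regularity of the Boltzmann equation in convex domains, \emph{Invent. Math.} 207 (2017), 115--290.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.

\bibitem{KOS} I. Kukavica, W. O\.za\'nski, M. Sammartino, The inviscid inflow-outflow problem via analyticity, arXiv:2310.20439.

\bibitem{NT} T. Nishitani, M. Takayama, Characteristic initial boundary value problems for symmetric hyperbolic systems, \emph{Osaka J. Math.} 35 (1998), 629--657.

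\bibitem{N} J. Nordstr\"om, Open boundary conditions for nonlinear initial boundary value problems, arXiv:2503.05883.

\bibitem{OS} J. Oliger, A. Sundstr\"om, Theoretical and practical aspects of some initial boundary value problems in fluid dynamics, \emph{SIAM J. Appl. Math.} 35 (1978), 419--446.

\bibitem{R94} J. Rauch, Boundary value problems with nonuniformly characteristic boundary, \emph{J. Math. Pures Appl.} 73 (1994), 347--353.

\bibitem{Sak} R. Sakamoto, Mixed problems for hyperbolic equations I, II, \emph{J. Math. Kyoto Univ.} 10 (1970), 349--373, 403--417.

\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.

\bibitem{S96} P. Secchi, Well-posedness of characteristic symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 134 (1996), 155--197.

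\bibitem{S98} P. Secchi, A symmetric positive system with nonuniformly characteristic boundary, \emph{Differential Integral Equations} 11 (1998), 605--621.

\bibitem{S98b} P. Secchi, Inflow-outflow problems for inviscid compressible fluids, \emph{Commun. Appl. Anal.} 2 (1998), 81--110.

\bibitem{TW} Y. Trakhinin, T. Wang, Well-posedness of free boundary problem in non-relativistic and relativistic ideal compressible magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 1131--1176.

\bibitem{Y} V.\,I. Yudovich, A two-dimensional non-stationary problem on the flow of an ideal incompressible fluid through a given region, \emph{Mat. Sb.} 64 (1964), 562--588.

\end{thebibliography}

\end{document}
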